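# A short proof that the semirandom process builds spanning graphs in asymptotically optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastos, Collares, Erde, Kang, Schmid and Sorkin proved that the semirandom graph process can build any $n$-vertex graph of maximum degree $\Delta$ in $(1+o_\Delta(1))\Delta n/2$ rounds. We give a short, self-contained proof. It uses one greedy rule and one repair rule, and it treats all $n$ and $\Delta$ at once. Its only concentration tools are Chebyshev's inequality and the Poisson lower tail. It also gives a smaller error term, and the corresponding theorem for the semirandom tree process follows by a simulation.

## 1. Introduction

The *semirandom graph process* was suggested by Michaeli and introduced in [3]. A player, Builder, starts with the empty graph $G$ on $n$ vertices. In each round Builder is offered an independent, uniformly random vertex and adds to $G$ an edge of his choice at that vertex. His aim here is to build a copy of a given $n$-vertex graph $H$ of maximum degree $\Delta$. If $H$ is regular, this takes at least $\Delta n/2$ rounds.

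Answering a question of Alon, Ben-Eliezer, Gishboliner, Hefetz and Krivelevich [2] showed that $(3/2+o_\Delta(1))\Delta n$ rounds suffice with high probability. Here $o_\Delta(1)$ tends to $0$ as $\Delta\to\infty$. They obtained the constant $1/2$ when $\Delta=\omega(\ln n)$, and asked whether $1/2$ is correct in general.

Anastos, Collares, Erde, Kang, Schmid and Sorkin [1, Theorem 1.2] proved that it is. Their proof, the only one we know of, gives $(\Delta/2+O(\Delta^{0.99}))n$ rounds, with an exponent they did not try to optimise. We prove their theorem in the following form.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $n,\Delta\ge2$ be integers and let $H$ be an $n$-vertex graph of maximum degree at most $\Delta$. Then Builder has a strategy that, with probability at least $1-C/n$, builds a copy of $H$ within*
$$R=\Big(\frac{\Delta}{2}+C\Delta^{5/6}\sqrt{\ln\Delta}\Big)n$$
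*rounds. The same holds if the number of rounds is a Poisson variable $\mathrm{Po}(R)$.*

In the *semirandom tree process* of Burova and Lichev [4], each round instead offers a uniformly random spanning tree of $K_n$, and Builder keeps one of its edges. We also recover [1, Theorem 1.3].

**Theorem 2.** *Theorem 1 also holds for the semirandom tree process.*

**What is borrowed.** From [2] we take the plan of building most of $H$ greedily along a balanced orientation, and then repairing a vertex cover of the missing edges by swapping vertices. From [1] we take Poissonisation, repairs of geometrically decreasing duration, and the idea of building the edges needed for a swap first from one end and then from the other. We use no result of either paper.

**What is new.** The proof in [1] runs four strategies: two greedy ones, a bridging one and a final one. It uses the Hajnal–Szemerédi theorem, and it distinguishes cases by the size of $\Delta$ relative to $n$ and by the number of remaining failures. Three changes shorten the argument.

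1. In [1], both ends of a missing edge count as failed. Failures are then strongly correlated, and the second greedy strategy is needed to control vertices with many failed neighbours. We repair only the vertices that received too few offers. These occur *independently*, so a one-line union bound controls their clustering.
2. We split these vertices greedily into maximal sets with pairwise distances at least 3. Simultaneous repairs then use disjoint sets of vertices and are independent. One repair lemma does the work of both the bridging and the final strategy, and no equitable colouring is needed.
3. One form of Chebyshev's inequality, valid however small the mean is, replaces the concentration arguments and all the case distinctions.

Sections 2–4 contain the whole proof of Theorem 1. Section 5 proves Theorem 2.

## 2. Conventions and two inequalities

Since $\Delta$ is only an upper bound on the degrees, by enlarging $C$ we may assume that $\Delta$ exceeds a large absolute constant. We assume no relation between $n$ and $\Delta$. Builder may pass, since extra edges do no harm. He may also use private randomness, since fixing its best outcome gives a deterministic strategy.

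**Time.** Let the rounds take place at the arrival times of a Poisson process of rate $n$, generated privately by Builder. The vertices are then offered according to independent Poisson processes of rate 1. By Chebyshev's inequality,
$$\mathbb P\big(|\mathrm{Po}(Tn)-Tn|>\sqrt T\,n\big)\le 1/n .$$
So for $T=O(\Delta)$ we can pass from time $T$ to a fixed number of rounds, and from there to a Poisson number of rounds. Each passage costs $O(\sqrt\Delta\,n)$ extra rounds and $1/n$ in probability. It therefore suffices to build $H$ in time $\Delta/2+O(\Delta^{5/6}\sqrt{\ln\Delta})$.

**Terminology.** Builder maintains a bijection $V(H)\to V(G)$, initially arbitrary. When describing his moves, we identify each vertex of $H$ with its current image. An edge of $H$ is *missing* if its image is not an edge of $G$. A vertex of $H$ is *complete* if it lies on no missing edge.

Neighbourhoods $N(v)$ and distances always refer to $H$. The *ball* of $v$ consists of the vertices at distance at most 2 from $v$. It has at most
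$$D:=\Delta^2+1$$
elements. A subset of $V(H)$ is *scattered* if its vertices have pairwise distances at least 3, that is, if their closed neighbourhoods are disjoint.

**Two inequalities.** If $Z\sim\mathrm{Po}(\mu)$ and $a\ge0$, then
$$\mathbb P(Z\le\mu-a)\le e^{-a^2/(2\mu)}.\tag{1}$$
This follows from Markov's inequality and $\mathbb E e^{\lambda(\mu-Z)}\le e^{\mu\lambda^2/2}$, with $\lambda=a/\mu$.

**Lemma 3.** *Let $0<x\le1/2$. Consider at most $n$ events, each of probability at most $x^4$. Suppose each is independent of all but at most $1/x$ of the events, counting itself. Then the probability that more than $xn$ of them occur is at most $2x/n$.*

*Proof.* The number that occur has mean at most $x^4n\le xn/8$ and variance at most $n\cdot x^{-1}\cdot x^4$. Chebyshev's inequality gives the bound $x^3n/(7xn/8)^2\le2x/n$. ∎

## 3. The repair step

In the next lemma, probabilities are conditional on everything that happened before the step.

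**Lemma 4.** *Let $r,s$ be positive integers, let $t>0$, and let $Z\sim\mathrm{Po}(t)$. Let $I$ be a scattered set with $(s+1)D|I|\le n$. Builder can play for time $2t$ and then update his bijection so that no edge becomes missing, and each $v\in I$ is complete unless an event $F_v$ occurs. The events $F_v$ are independent, and each has probability at most*
$$f:=\binom{\Delta}{r+1}\mathbb P(Z<s)^{r+1}+\Big(1-\mathbb P(Z\ge r)\,\mathbb P(Z\ge1)^{\Delta}\Big)^{s}.$$

*Proof.* Extend $I$ to a maximal scattered set $J$. The balls of the vertices of $J$ cover $V(H)$, so $|J|\ge n/D\ge(s+1)|I|$. We can therefore give each $v\in I$ a set $C_v\subseteq J\setminus I$ of $s$ *candidates*, with these sets pairwise disjoint.

Split the time into two halves of length $t$. For all $v\in I$ simultaneously, Builder plays as follows.

- *First half.* If $w\in N(v)$ is offered, he joins it to a vertex of $C_v$ to which it is not yet joined. If $w\in N(c)$ is offered, where $c\in C_v$, he joins it to $v$.
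- *Second half.* If $c\in C_v$ is offered, he joins it to a vertex of $N(v)$ to which it is not yet joined.

He passes if there is nothing to do. The instructions never conflict, because $J$ is scattered.

Let $F_v$ be the event that at least one of the following two statements fails.

(a) At most $r$ vertices of $N(v)$ get fewer than $s$ offers in the first half.

(b) For some $c\in C_v$, every vertex of $N(c)$ gets an offer in the first half, and $c$ gets at least $r$ offers in the second half.

By a union bound, the first term of $f$ bounds the probability that (a) fails. The $s$ candidates meet the condition in (b) independently, so the second term bounds the probability that (b) fails. The events $F_v$ depend on the offers of disjoint sets of vertices, so they are independent.

Suppose that (a) and (b) hold, and take $c$ as in (b). After the first half, $v$ is joined to all of $N(c)$, and $c$ is joined to all but at most $r$ vertices of $N(v)$. After the second half, $c$ is joined to all of $N(v)$. Exchanging the images of $v$ and $c$ therefore makes both complete.

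Builder makes one such exchange for every $v$ that satisfies (a) and (b). The exchanged pairs are disjoint, and no neighbour of a vertex of $J$ moves, so the exchanges do not interfere. Edges with no exchanged endpoint keep their images. Hence no edge becomes missing. ∎

## 4. Proof of Theorem 1

Put
$$k=\lceil\Delta^{1/3}\rceil,\qquad h=\lceil30\sqrt{\Delta\ln\Delta}\,\rceil,\qquad p=\Delta^{-200k^2},\qquad\varepsilon=\Delta^{-40\Delta},$$
so that $kh=O(\Delta^{5/6}\sqrt{\ln\Delta})$.

### Step 1: play greedily

Orient $H$ so that all outdegrees are at most $d=\lceil\Delta/2\rceil$. To do so, join a new vertex to all vertices of odd degree, follow an Euler tour of each component, and delete the new vertex.

For time $d+kh\le\Delta$, whenever a vertex is offered, Builder claims one of its missing out-edges, if it has any. Let $B\subseteq V(H)$ be the set of vertices offered fewer than $d$ times. By (1),
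$$\mathbb P(v\in B)\le e^{-k^2h^2/(2\Delta)}\le\Delta^{-450k^2}\le p.$$
The tail of every missing edge is in $B$. Thus:

> **(∗)** The set $B$ meets every missing edge. The events $\{v\in B\}$ are independent, and each has probability at most $p$.

Using only (∗), we show that Builder can make every vertex of $B$ complete in further time $5kh$, with probability at least $1-1/n$. No edge is then missing, so this proves the theorem.

Each time we apply Lemma 3, we assume that at most $xn$ of the events occur. If not, Builder gives up. We add up the error probabilities at the end.

### Step 2: split $B$ into scattered sets

Since $p\le\Delta^{-12}$, Lemma 3 with $x=\Delta^{-3}$ gives $|B|\le n/\Delta^3$.

For $j=1,2,\dots$, let $I_j$ be a maximal scattered subset of $B\setminus(I_1\cup\dots\cup I_{j-1})$. These are subsets of $V(H)$, and they stay fixed when the bijection changes. By maximality, the ball of a vertex of $I_j$ meets each of $I_1,\dots,I_j$. In particular, $B=I_1\cup\dots\cup I_D$.

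Call a vertex *crowded* if its ball contains at least $k$ vertices of $B$. By (∗), a given vertex is crowded with probability at most
$$(Dp)^k\le\Delta^{3k-200k^3}\le\Delta^{-160\Delta}=\varepsilon^4.$$
These events are independent for vertices with disjoint balls, and each ball meets the balls of at most $D^2\le1/\varepsilon$ vertices. By Lemma 3, at most $\varepsilon n$ vertices are crowded. For $j>k$ every vertex of $I_j$ is crowded, so
$$|I_j|\le\varepsilon n\qquad\text{for all }j>k.\tag{2}$$

### Step 3: shrink the first $k$ sets

Apply Lemma 4 once to each of $I_1,\dots,I_k$ in turn, with
$$r=s=h,\qquad t=2h.$$
This is allowed because $(h+1)D\le\Delta^3$, and it takes total time $4kh$.

By (1), $q:=\mathbb P(Z<h)\le e^{-h/4}$. Also $\mathbb P(Z=0)\le q$. Since $h/\ln\Delta$ is large,
$$f\le(\Delta q)^{h+1}+\big((\Delta+1)q\big)^h\le e^{-h^2/5}\le\Delta^{-180\Delta}\le\varepsilon^4.$$
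By Lemma 3, each of these $k$ sets is left with at most $\varepsilon n$ incomplete vertices. By (2), the same now holds for all of $I_1,\dots,I_D$.

### Step 4: halve until nothing is left

Treat $I_1,\dots,I_D$ in turn. Suppose that the set $I$ of incomplete vertices of $I_j$ has size at most $xn$, where $0<x\le\varepsilon$. Put $y=x^{1/(8\Delta)}\le\Delta^{-5}$, and apply Lemma 4 to $I$ with
$$r=\Delta,\qquad s=\lceil x^{-1/2}\rceil,\qquad t=2\Delta y.$$
This is allowed because $(s+1)Dx\le3D\sqrt\varepsilon\le1$.

The first term of $f$ vanishes. The variable $Z$ is a sum of $\Delta$ independent $\mathrm{Po}(2y)$ variables, each positive with probability $1-e^{-2y}\ge y$. Hence $\mathbb P(Z\ge\Delta)\ge y^\Delta$ and $\mathbb P(Z\ge1)\ge y$. Since $y^{2\Delta}=x^{1/4}$ and $x$ is small,
$$f\le(1-x^{1/4})^s\le\exp(-x^{-1/4})\le(x/2)^4.$$
By Lemma 3, at most $xn/2$ vertices of $I_j$ remain incomplete, except with probability at most $x/n$.

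Builder does this for $x=\varepsilon,\varepsilon/2,\varepsilon/4,\dots$ until $xn<1$. At that point all of $I_j$ is complete, and it stays complete because no edge ever becomes missing. Over all $D$ sets, the time used is at most
$$D\sum_{i\ge0}4\Delta\,(2^{-i}\varepsilon)^{1/(8\Delta)}=\frac{4D\Delta^{-4}}{1-2^{-1/(8\Delta)}}=O(1/\Delta).$$

### Totals

Steps 2–4 take time at most $5kh$. Their error probabilities sum to at most
$$\frac{2\Delta^{-3}+2\varepsilon+2k\varepsilon+2D\varepsilon}{n}\le\frac1n.$$
So with probability at least $1-1/n$, Builder has a copy of $H$ by time $\lceil\Delta/2\rceil+6kh$. This proves Theorem 1. ∎

## 5. The tree process

We use one classical formula (see Moon [5]). A spanning forest of $K_n$ with components of orders $n_1,\dots,n_m$ lies in exactly $n^{m-2}n_1\cdots n_m$ spanning trees. So a uniformly random spanning tree $\mathcal T$ and distinct edges $e,e'$ satisfy
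$$\mathbb P(e\in\mathcal T)=2/n,\qquad\mathbb P(e,e'\in\mathcal T)\le4/n^2.\tag{3}$$
The next lemma is a variant of an argument in [1].

**Lemma 5.** *Let $e_1,\dots,e_m$ be a list of $m\le n$ edges in which no edge occurs more than twice. On seeing $\mathcal T$, Builder can select at most one index $i$, with $e_i\in\mathcal T$, so that each index is selected with probability exactly $1/(8n)$.*

*Proof.* Mark each index independently with probability $1/4$. Call $i$ *live* if it is marked and $e_i\in\mathcal T$. This has probability $1/(2n)$. Given that $i$ is live, another index $j$ is live with probability $1/4$ if $e_j=e_i$, and otherwise with probability at most $1/(2n)$, by (3). So $i$ is the only live index with probability
$$\pi_i\ge\frac1{2n}\Big(1-\frac14-\frac12\Big)=\frac1{8n}.$$
When this happens, select $i$ with probability $1/(8n\pi_i)$. ∎

*Proof of Theorem 2.* We reach (∗) in two stages and then simulate Steps 2–4.

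**Reducing to $n$ missing edges.** Builder claims a missing edge whenever one is offered, until at most $n$ edges are missing. Suppose $m>n$ edges are missing, and let $X$ be the number of them in $\mathcal T$. By (3), $\mu:=\mathbb EX=2m/n$ and $\mathbb EX^2\le\mu+\mu^2$. By the Cauchy–Schwarz inequality,
$$\mathbb P(X>0)\ge\frac{\mu^2}{\mu+\mu^2}=\Big(1+\frac n{2m}\Big)^{-1}.$$
The number of rounds in this stage is therefore stochastically dominated by a sum of independent geometric variables with means $1+n/(2m)$, for $n<m\le\Delta n/2$. Each has variance at most 1, and their sum has mean at most $(\Delta/2+\ln\Delta)n$. By Chebyshev's inequality, the stage takes at most $(\Delta/2+\ln\Delta+\sqrt\Delta)n$ rounds with probability at least $1-1/n$.

**Reaching (∗).** Condition on the first stage, and from now on let rounds arrive at rate $n$, as in Section 2. List the edges that are still missing. For time $8kh$, Builder applies Lemma 5 to this fixed list and claims every selected edge.

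The edges of the list are selected according to independent Poisson processes of rate $1/8$. So they remain missing independently, each with probability $e^{-kh}$. Fix any orientation of $H$, and let $B$ be the set of tails of the edges that remain missing. Distinct vertices have disjoint sets of out-edges, so the events $\{v\in B\}$ are independent. Each has probability at most $\Delta e^{-kh}$, which is at most $p$ because $h/(k\ln\Delta)$ is large. Thus (∗) holds.

**Simulation.** Before seeing each tree, Builder lists, for every vertex $w$, the edge that the strategy of Steps 2–4 would claim if $w$ were offered. If that strategy would pass, he lists any edge at $w$. No edge is listed more than twice. He applies Lemma 5 and treats the selection of $w$'s entry as an offer of $w$.

Whatever the past, each vertex is selected with probability $1/(8n)$. The simulated offers thus form independent Poisson processes of rate $1/8$, which is the original process slowed by a factor of 8. So Builder completes $H$ in further time $40kh$, with probability at least $1-1/n$.

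The last two stages take time $48kh=O(\Delta^{5/6}\sqrt{\ln\Delta})$. Converting time into rounds as in Section 2 finishes the proof. ∎

## References

[1] M. Anastos, M. Collares, J. Erde, M. Kang, D. Schmid and G. B. Sorkin, *Optimally building spanning graphs in semirandom graph processes*, arXiv:2509.26028 (2025).

[2] O. Ben-Eliezer, L. Gishboliner, D. Hefetz and M. Krivelevich, *Very fast construction of bounded-degree spanning graphs via the semi-random graph process*, Random Structures & Algorithms 57 (2020), 892–919.

[3] O. Ben-Eliezer, D. Hefetz, G. Kronenberg, O. Parczyk, C. Shikhelman and M. Stojaković, *Semi-random graph process*, Random Structures & Algorithms 56 (2020), 648–675.

[4] S. Burova and L. Lichev, *The semi-random tree process*, European Journal of Combinatorics 126 (2025), 104120.

[5] J. W. Moon, *Counting Labelled Trees*, Canadian Mathematical Monographs, No. 1, 1970.
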